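# Absorbing sets for the Navier–Stokes–Fourier system without Leray's flux condition or a hard-sphere pressure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feireisl and Kwon proved that the Navier–Stokes–Fourier system with inhomogeneous Dirichlet data has a bounded absorbing set, assuming a hard-sphere pressure that bounds the density. For open boundaries they also assumed zero flux through each inner boundary component and strictly positive total flux. We remove the conditions on the components, allow zero total flux, and admit sufficiently stiff power-law pressures. For impermeable walls with arbitrary tangential velocity, no additional pressure is needed in two dimensions, and a term $\rho^\gamma$ with $\gamma\ge3$ suffices in three. No smallness of the data is assumed.

## 1. Setting and results

Let $\Omega\subset\mathbb R^d$, $d=2,3$, be a smooth bounded domain with outer normal $n$. On $(T,\infty)\times\Omega$ consider
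$$
\begin{aligned}
\partial_t\rho+\operatorname{div}(\rho u)&=0,\\
\partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)+\nabla p&=\operatorname{div}\mathbb S+\rho g,\\
\partial_t(\rho e)+\operatorname{div}(\rho eu)-\operatorname{div}(\kappa\nabla\theta)&=\mathbb S:\nabla u-p\operatorname{div}u .
\end{aligned}
$$
The boundary conditions are $u=u_B$ and $\theta=\theta_B$, with $\rho=\rho_B$ where $u_B\cdot n<0$. The stress is $\mathbb S=2\mu(\theta)\mathbb D^0u+\mu_b(\theta)\operatorname{div}u\,\mathbb I$, where $\mathbb D^0$ is the traceless symmetric gradient.

As in [FK], we assume
$$
\underline\mu(1+\theta)\le\mu\le C(1+\theta),\qquad 0\le\mu_b\le C(1+\theta),\qquad
\underline\kappa(1+\theta^\beta)\le\kappa(\theta)\le\overline\kappa(1+\theta^\beta),
$$
with $\underline\mu,\underline\kappa>0$ and $\beta>6$. With $Z=\rho\theta^{-3/2}$ and $a>0$,
$$
p=\theta^{5/2}P(Z)+\tfrac a3\theta^4+p_c(\rho),\quad
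\rho e=\tfrac32\theta^{5/2}P(Z)+a\theta^4+H(\rho),\quad
\rho s=\rho\,\mathcal S(Z)+\tfrac{4a}3\theta^3 .
$$
Here $P\in C^1[0,\infty)$, $P(0)=0$, $P'>0$, and
$$
0<\tfrac53P-ZP'\le CZ,\qquad \mathcal S'=-\tfrac32Z^{-2}(\tfrac53P-ZP'),\qquad \mathcal S(\infty)=0 .
$$
The additional pressure $p_c$ is of one of the following types.

* **(HS)** $p_c\in C^1[0,\bar\rho)$ is increasing, $p_c(0)=0$, and $p_c\to\infty$ as $\rho\uparrow\bar\rho<\infty$. Here $H=\rho\int_{\bar\rho/2}^\rho p_c(z)z^{-2}dz$.
* **(P$_\gamma$)**, $\gamma>5/3$: $p_c=a_c\rho^\gamma$ with $a_c>0$, and $H=p_c/(\gamma-1)$.
* **(P$_{5/3}$)** $p_c=H=0$ and $\lim_{Z\to\infty}P(Z)Z^{-5/3}>0$. This is the standard equation of state of [CF].

In the last two cases put $\bar\rho=\infty$.

The data are defined on $\mathbb R^{1+d}$. We assume that $u_B$ is bounded in $C^2$, $\theta_B$ is bounded in $C^1$, $g\in L^\infty$, and
$$0<\underline\theta\le\theta_B\le\overline\theta,\qquad 0<\rho_B\le\rho_*<\bar\rho .$$

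Weak solutions are those of [CF, FK], with a renormalized continuity equation (see Section 2). Put $E(t)=\int_\Omega(\frac12\rho|u|^2+\rho e)$. We call the system **dissipative** if there are constants $E_\infty,C$ such that every weak solution satisfies, for a.e. $t_0>T$,
$$E(t)\le E_\infty\quad\text{for a.e. }t\ge t_0+C(1+|E(t_0)|).$$
This implies Levinson dissipativity in the sense of [FK].

### Previous results

Let $F(t)=\int_{\partial\Omega}u_B\cdot n$. Feireisl and Kwon [FK, Theorems 4.1 and 4.2] obtained an absorbing set under (HS) in two cases:

* $\inf F>0$, and the flux through every inner component of $\partial\Omega$ vanishes (Leray's condition);
* $u_B\cdot n=0$.

Their proof follows the barotropic result of Březina, Feireisl and Novotný [BFN]. There the flux condition can be relaxed to a decomposition $u_B=\operatorname{curl}z+u^0$, with $u^0$ having a nonnegative, nonzero symmetric gradient.

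Without (HS), Feireisl and Świerczewska-Gwiazda [FS] obtained an absorbing set for $u_B=0$. Global bounds are also known for rigid motions [FK, Theorem 4.3], and in the barotropic case when $u_B$ has a nonnegative symmetric gradient [FFH].

In their later work on Taylor–Couette flow, Feireisl and Kwon note that eliminating the hard-sphere pressure "remains largely open as long as the boundary velocity is non-zero" [FK2, Section 5]. The recent steady theory of Guo and Pokorný [GP] for moving walls also uses a hard-sphere law.

### New results

Put $\beta_*=1+\beta\sqrt{\overline\kappa/\underline\kappa}$, so that $\beta_*>7$.

**Theorem A (inflow and outflow).** *Suppose $F(t)\ge0$ for all $t$, and let $\tau,\Phi>0$.*

1. *If $\int_t^{t+\tau}\int_{\partial\Omega}|u_B\cdot n|\ge\Phi$ for all $t$, the system is dissipative under (HS), and also under (P$_\gamma$) with $\gamma>3\beta_*$.*
2. *If $\int_t^{t+\tau}F\ge\Phi$ for all $t$, then (P$_\gamma$) with $\gamma>\beta_*$ suffices.*

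**Theorem B (moving walls).** *Suppose $u_B\cdot n=0$ on $\partial\Omega$, and consider solutions of mass at most $M$. The system is dissipative under (P$_\gamma$) if $d=2$ and $\gamma\ge5/3$, or if $d=3$ and $\gamma\ge3$.*

Theorem A allows arbitrary fluxes through the individual components, and it covers solenoidal data. The condition $F\ge0$ cannot simply be dropped, since pure inflow makes the mass grow without bound [BFN].

For $d=2$, Theorem B covers the unmodified equation of state, for which global weak solutions exist [CF, FN]. We do not settle the case $d=3$, $\gamma<3$. As in [FK], we prove no existence result.

The proofs use two mechanisms.

First, viscous heating raises the viscosity. We extract this effect from the ballistic energy inequality with a test temperature that is very large away from $\partial\Omega$. The stabilizing effect of temperature-dependent viscosity was used in a different setting in [T].

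Second, for $d=3$ in Theorem B, we extend $u_B$ into a boundary layer whose local thickness depends on the solution. This is inspired by Hopf's extension and by the Calderón–Zygmund argument of Vasseur and Yang [VY] for incompressible flow.

## 2. Preliminaries

Constants $c,C>0$ may depend on the structural assumptions, the data and the fixed exponents. They never depend on the solution or on the parameters $\varepsilon,R,\ell,N$ below. The number $\eta>0$ is arbitrarily small. In Theorem B we put $\tau=1$. Write
$$
\|\cdot\|_q=\|\cdot\|_{L^q(\Omega)},\quad \delta=\operatorname{dist}(\cdot,\partial\Omega),\quad
\Omega_\ell=\{x\in\Omega:\delta<\ell\},\quad \dot\varphi=\partial_t\varphi+(u\cdot\nabla)\varphi .
$$
Fix a smooth nonincreasing $\chi$ with $\chi=1$ on $[0,\frac12]$ and $\chi=0$ on $[1,\infty)$. Hardy's inequality gives
$$\|f\|_{L^2(\Omega_\ell)}\le\ell\|f/\delta\|_2\le C\ell\|\nabla f\|_2,\qquad f\in W_0^{1,2}(\Omega).\tag{1}$$

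**Thermodynamics.** The assumptions give $P(Z)\le C(Z+Z^{5/3})$ and $0\le\mathcal S(Z)\le C(1+1/Z)$, and $P(Z)Z^{-5/3}$ is decreasing. Hence
$$
\begin{gathered}
0\le\rho s\le C(1+\rho+\theta^3),\qquad c(\rho^\gamma+\theta^4)-C\le\rho e\le C(1+p),\\
0\le p,\qquad p\le C_K(1+\theta^4)\ \text{ if }\rho\le K<\bar\rho .
\end{gathered}\tag{2}
$$
Under (HS) these bounds hold for every $\gamma$, and we fix some $\gamma>3\beta_*$. Under (P$_\gamma$) we also have $p\le C\rho e$.

**A right inverse of the divergence.** Let $\mathcal Bf$ be the solution $B$ of the Stokes problem
$$-\Delta B+\nabla\pi=0,\qquad \operatorname{div}B=f-|\Omega|^{-1}\!\int_\Omega f,\qquad B|_{\partial\Omega}=0 .$$
For $1<q<\infty$, $j\ge0$ and $G\in C_c^\infty(\Omega)$, the Stokes estimates [AG] give
$$\|\mathcal Bf\|_{W^{j+1,q}}\le C\|f\|_{W^{j,q}},\qquad \|\mathcal B\operatorname{div}G\|_q\le C\|G\|_q .\tag{3}$$
The second bound follows by duality. Indeed, $\int z\cdot\mathcal B\operatorname{div}G=\int G\cdot\nabla\pi_z$, where $\pi_z$ is the Stokes pressure for the force $z$, and $\|\nabla\pi_z\|_{q'}\le C\|z\|_{q'}$.

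Put
$$U=u_B-\mathcal B\operatorname{div}u_B,\qquad v=u-U .$$
Then $U$ is bounded in $C^1(\mathbb R\times\overline\Omega)$, $U=u_B$ on $\partial\Omega$, and $\operatorname{div}U=F/|\Omega|$.

**Weak solutions.** We use only the following properties.

(a) Locally in time, $\rho|u|^2,\rho e\in L^\infty_tL^1_x$, $p\in L^1_tL^1_x$ and $\log\theta\in L^2_tW^{1,2}$. Also $v$ and $\theta^{\beta/2}-\theta_B^{\beta/2}$ belong to $L^2_tW_0^{1,2}$.

(b) The continuity equation, with its inflow condition, and the momentum equation hold weakly. For $b\in C^1[0,\infty)$ with compactly supported $b'$, we have in the interior
$$\partial_tb(\rho)+\operatorname{div}(b(\rho)u)=(b(\rho)-\rho b'(\rho))\operatorname{div}u .\tag{4}$$
This is automatic for $\gamma\ge2$ by [DL]. Otherwise we include it in the definition, as is customary [FN].

(c) The ballistic energy inequality holds. To state it, put
$$\mathcal L[\varphi]=\int_\Omega\big(\rho v\cdot\dot\varphi+p\operatorname{div}\varphi-\mathbb S:\nabla\varphi\big).$$
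For **every** positive $\tilde\theta\in C^1$ with boundary values $\theta_B$, in the sense of distributions,
$$
\begin{aligned}
\frac d{dt}\int_\Omega\Big(\tfrac12\rho|v|^2+\rho e-\tilde\theta\rho s\Big)
&+\int_\Omega\frac{\tilde\theta}\theta\Big(\mathbb S:\nabla u+\frac{\kappa|\nabla\theta|^2}\theta\Big)\\
&\le C-\mathcal L[U]+\int_\Omega\Big(\rho g\cdot v-\rho s\,\dot{\tilde\theta}+\frac\kappa\theta\nabla\theta\cdot\nabla\tilde\theta\Big).
\end{aligned}\tag{5}
$$
This is the inequality in [FK, Definition 2.1], which does not depend on the extension of $u_B$. The constant $C$ replaces its boundary terms. The inflow term is bounded, and the outflow term is bounded below by (2).

Let $\mathcal T$ be a full-measure set of Lebesgue points of the $L^1(\Omega)$-valued functions $\rho,\rho v,\rho|v|^2,\rho e,\rho s$, chosen so that $\mathcal T+\tau\subset\mathcal T$. All time endpoints are taken in $\mathcal T$.

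The fluxes are integrable up to $\partial\Omega$, so $C^1$ functions vanishing on $\partial\Omega$ are admissible test functions. For such a field $\varphi$, test the momentum equation with $\varphi$ and the continuity equation with $U\cdot\varphi$. Subtracting gives
$$\frac d{dt}\int_\Omega\rho v\cdot\varphi=\mathcal L[\varphi]+\int_\Omega\rho(g-\dot U)\cdot\varphi .\tag{6}$$

Finally, put $\mathcal E=C_0+\int_\Omega(\frac12\rho|v|^2+\rho e)$, with $C_0$ so large that
$$\mathcal E\ge1+c\int_\Omega(\rho|v|^2+\rho^\gamma+\theta^4).$$
Then $\mathcal E$ is comparable to $1+|E|$.

## 3. A hot test temperature

Fix $0<\alpha<1/\beta_*$. In particular $\alpha<1/7$. Choose $\delta_0\in(0,1)$ so small that $\delta$ is smooth on $\overline{\Omega_{2\delta_0}}$ and
$$
\Lambda:=\frac2{1-\alpha-2\delta_0\sup_{\Omega_{\delta_0}}|\Delta\delta|}\in(0,3],\qquad
k:=\frac{\alpha\beta\Lambda}2\sqrt{\overline\kappa/\underline\kappa}<1 .
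$$
This is possible because $k\to\alpha(\beta_*-1)/(1-\alpha)<1$ as $\delta_0\to0$.

Let $h$ be smooth, concave and nondecreasing, with $h(y)=y$ on $[0,\delta_0/2]$ and $h$ constant on $[\delta_0,\infty)$. For $0<\varepsilon\le\delta_0$ put
$$\omega=\big(1+h(\delta)/\varepsilon\big)^\alpha,\qquad r=\delta+\varepsilon,\qquad [f]=\|\sqrt\omega\,\nabla f\|_2 .$$
Then $\omega\ge1$, and $\omega$ is comparable to $(r/\varepsilon)^\alpha$. By concavity of $h$, we have $\nabla\omega=\omega'\nabla\delta$ with
$$0\le\omega'\le\frac{\alpha\omega}r\mathbf 1_{\Omega_{\delta_0}}.\qquad\text{Moreover}\qquad \omega\le C\varepsilon^{-\alpha},\quad \int_\Omega\frac\omega{r^2}\le\frac C\varepsilon .\tag{7}$$

**Lemma 1.** *Let $f\in W_0^{1,2}(\Omega)$. Then:*

1. $\|\sqrt\omega f/r\|_{L^2(\Omega_{\delta_0})}\le\Lambda[f]$ *and* $\|\sqrt\omega f/r\|_2\le C[f]$.
2. $\|f\|_q^2\le C\varepsilon^\alpha[f]^2$ *for $q\le4$. If $d=2$, this holds for every $q<4/\alpha$.*
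3. *For vector fields, $[f]\le C\|\sqrt\omega\,\mathbb D^0f\|_2$.*

*Proof.* 1. In $\Omega_{\delta_0}$, (7) gives $-\operatorname{div}(\omega\nabla\delta/r)\ge(2/\Lambda)\,\omega/r^2$. Multiply by $|f|^2$ and integrate by parts. The boundary term on $\{\delta=\delta_0\}$ has a favourable sign, so
$$\frac2\Lambda\int_{\Omega_{\delta_0}}\frac{\omega|f|^2}{r^2}\le2\int_{\Omega_{\delta_0}}\frac\omega r|f||\nabla f| .$$
This proves the first bound. It follows that $\|\nabla(\sqrt\omega f)\|_2\le C[f]$, and Poincaré's inequality gives the second.

2. Sobolev's inequality gives $\|\sqrt\omega f\|_m\le C[f]$, for $m\le6$ if $d=3$ and for all $m<\infty$ if $d=2$. Pointwise,
$$|f|\le C\varepsilon^{\alpha/2}\big(\sqrt\omega|f|/r\big)^{\alpha/2}\big(\sqrt\omega|f|\big)^{1-\alpha/2}.$$
Apply Hölder's inequality with $1/q=\alpha/4+(1-\alpha/2)/m$. This allows $q\le6/(1+\alpha)$ for $d=3$, and $q<4/\alpha$ for $d=2$.

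3. For $z\in W_0^{1,2}$ we have $2\|\mathbb D^0z\|_2^2=\|\nabla z\|_2^2+(1-\frac2d)\|\operatorname{div}z\|_2^2$. Taking $z=\sqrt\omega f$ and using part 1,
$$[f]\le\sqrt2\,\|\sqrt\omega\,\mathbb D^0f\|_2+(1+\sqrt2)\frac{\alpha\Lambda}2[f].$$
The last coefficient is at most $3(1+\sqrt2)/14<1$. ∎

Now define
$$\tilde\theta=\theta_B+\underline\theta(\omega-1),\qquad \mathcal F_\varepsilon=\mathcal E-\int_\Omega\tilde\theta\rho s,\qquad Y=1+|v|+|u\cdot\nabla\omega|,$$
$$D_\theta=\int_\Omega\omega\frac{\kappa|\nabla\theta|^2}{\theta^2},\qquad D=[v]^2+D_\theta,\qquad \Theta=\big(\theta^{\beta/2}-\overline\theta^{\beta/2}\big)_+\in W_0^{1,2}(\Omega).$$
The function $\tilde\theta$ is admissible in (5), and $\underline\theta\omega\le\tilde\theta\le C\omega$. We have
$$[\Theta]\le\frac\beta{2\sqrt{\underline\kappa}}D_\theta^{1/2},\qquad \|\theta\|_\beta^\beta\le C(1+D),\tag{8}$$
and, by (2),
$$0\le\mathcal E-\mathcal F_\varepsilon\le C\varepsilon^{-\alpha}\mathcal E^{3/4}.\tag{9}$$
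Since $Y\le C(1+|v|)\omega/r$, Lemma 1 and (7) give, for any function $z$,
$$\int_\Omega|z|Y\le C\|\sqrt\omega z\|_2\big(D^{1/2}+\varepsilon^{-1/2}\big)\le\eta D+C_\eta\Big(\frac1\varepsilon+\int_\Omega\omega z^2\Big).\tag{10}$$

**Proposition 2.** *There is $\varepsilon_0>0$ such that, for $0<\varepsilon\le\varepsilon_0$,*
$$\mathcal F_\varepsilon'+cD\le-\mathcal L[U]+\frac C\varepsilon+C\int_\Omega\rho Y,\tag{11}$$
$$\mathcal F_\varepsilon'+c\Big(D+F\int_\Omega p\Big)\le\frac C\varepsilon+C\int_\Omega\rho Y+C\int_\Omega\rho|v|^2 .\tag{12}$$

*Proof.* Since $\mu/\theta\ge\underline\mu$, Lemma 1(3) bounds the dissipation in (5) from below by
$$c[v]^2+\underline\theta D_\theta-C\varepsilon^{-\alpha}.$$

For the conduction term, use $\sqrt\kappa\le\sqrt{\overline\kappa}\,\Theta+C$. By (7), (8) and Lemma 1,
$$
\int_\Omega\frac\kappa\theta|\nabla\theta||\nabla\omega|
\le\alpha D_\theta^{1/2}\Big\|\frac{\sqrt{\omega\kappa}}r\Big\|_{L^2(\Omega_{\delta_0})}
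\le kD_\theta+C\varepsilon^{-1/2}D_\theta^{1/2},
$$
$$
\int_\Omega\frac\kappa\theta|\nabla\theta||\nabla\theta_B|\le CD_\theta^{1/2}(1+\|\Theta\|_2)\le C\varepsilon^{\alpha/2}D_\theta+CD_\theta^{1/2}.
$$
Since $k<1$, for small $\varepsilon$ the conduction term is at most $\frac{1+k}2\underline\theta D_\theta+C/\varepsilon$.

By (2), the force and entropy terms are at most $C\int(1+\rho+\theta^3)Y$. Because $\beta>6$, for every $\eta'>0$ we have
$$\int_\Omega\omega(1+\theta^3)^2\le\eta'\int_\Omega\omega\Theta^2+C_{\eta'}\varepsilon^{-\alpha}\le C\eta'D+C_{\eta'}\varepsilon^{-\alpha}.$$
Apply (10) with $z=1+\theta^3$, choosing first $\eta$ and then $\eta'$ small. This proves (11).

Finally,
$$-\mathcal L[U]\le-\frac F{|\Omega|}\int_\Omega p+C\int_\Omega\big(\rho|v|+\rho|v|^2+|\mathbb S|\big),$$
and $\int|\mathbb S|\le C(1+D)^{1/2+1/\beta}\le\eta D+C_\eta$. This gives (12). ∎

For $\varepsilon=\varepsilon_0$, the right side of (12) is at most $C\mathcal E$. Since $F\ge0$, (9) and Gronwall's lemma give a constant $C_1\ge1$ with
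$$\mathcal E(t')\le C_1\mathcal E(t)\qquad\text{for }t,t'\in\mathcal T,\ t\le t'\le t+\tau .\tag{13}$$

## 4. Reduction to one time window

From now on $R$ is large, $t_0\in\mathcal T$ satisfies $\mathcal E(t_0)\le R$, and $I=(t_0,t_0+\tau)$. By (13), $\mathcal E\le C_1R$ on $\overline I\cap\mathcal T$. In double integrals the time variable ranges over $I$. Put
$$\mathcal D=\int_I\Big(D+F\int_\Omega p\Big)dt .$$

**Lemma 3.** *Suppose there are $\sigma,\sigma'\in(0,1)$ and a choice $\varepsilon=\varepsilon(R)\in[1/R,\varepsilon_0]$ with the following two properties, uniformly over all such windows.*

**(I)** *For large $R$,* $\ \mathcal F_\varepsilon(t_0+\tau)-\mathcal F_\varepsilon(t_0)+c\mathcal D\le CR^\sigma$.

**(II)** *For each fixed $L$ and large $R$, the bound $\mathcal D\le LR^\sigma$ implies $\operatorname{ess\,inf}_I\mathcal E\le C_LR^{\sigma'}$.*

*Then the system is dissipative.*

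*Proof.* Take $L=(C+1)/c$. By (I), (II) and (13), there is $R_0\ge1$ such that, for $R\ge R_0$, each window satisfies
$$\mathcal F_\varepsilon(t_0+\tau)\le\mathcal F_\varepsilon(t_0)-1\qquad\text{or}\qquad\mathcal E(t_0+\tau)\le R/4 .$$
By (9), after enlarging $R_0$, we also have $\mathcal E-\mathcal F_\varepsilon\le CR^{1/7+3/4}\le R/2$ whenever $\mathcal E\le C_1R$.

Start with $\mathcal E(t_0)\le R/2$, keep $R$ fixed, and put $t_j=t_0+j\tau$. As long as the first alternative occurs,
$$\mathcal E(t_j)\le\mathcal F_\varepsilon(t_j)+R/2\le R-j,$$
so the dichotomy applies again. Thus $\mathcal E(t_j)\le R/4$ for some $1\le j\le R+1$, and $\mathcal E\le C_1R$ until then.

Let $i\ge0$ be minimal with $2^iR_0\ge2\mathcal E(t_0)$. Apply the preceding argument with $R=2^iR_0,2^{i-1}R_0,\dots,R_0$, and then repeatedly with $R=R_0$. After a time at most $C\mathcal E(t_0)$, we have $\mathcal E\le C_1R_0$. ∎

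To verify (II) we use a variant of the standard pressure estimate [L, FP]. It needs only a set on which the density is not large.

**Lemma 4.** *Let $K<\bar\rho$ and $1/m+2/q<1$, where $q<\infty$, and $q\le6$ if $d=3$. If $\phi\in C_c^\infty(I\times\Omega)$ and $0\le\phi\le C$, then*
$$
\Big(\operatorname*{ess\,inf}_I\mathcal E\Big)\iint_{\{\rho\le K\}}\phi
\le C(1+\mathcal D)+C\operatorname*{ess\,sup}_I\|\rho\|_m\int_I\big(1+\|v\|_q^2+\|\phi\operatorname{div}u\|_2^2+\|\dot\phi\|_2^2\big).
$$

*Proof.* Choose $b\in C_c^1([0,\bar\rho))$ with $0\le b\le1$ and $b=1$ on $[0,K]$. By (4), the function $f=\phi\,b(\rho)$ satisfies
$$\partial_tf=-\operatorname{div}(fu)+G,\qquad |G|\le C|\phi\operatorname{div}u|+|\dot\phi| .$$
Let $f_\nu$ be a space-time mollification of $f$, and put $\varphi=\mathcal Bf_\nu$. By (3), $\varphi$ is bounded in $L^\infty_tW^{1,j}$ for every $j<\infty$. By (3) and Sobolev's inequality,
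$$\|\partial_t\varphi\|_{L^2_tL^q_x}\le C\|u\|_{L^2_tL^q_x}+C\|G\|_{L^2_tL^2_x}.$$
Both bounds are uniform in $\nu$. The momentum equation gives
$$
\frac1{|\Omega|}\int_I\Big(\int_\Omega f_\nu\Big)\Big(\int_\Omega p\Big)
=\iint\Big(pf_\nu+\rho u\cdot\partial_t\varphi+(\rho u\otimes u-\mathbb S):\nabla\varphi+\rho g\cdot\varphi\Big).
$$
By Hölder's inequality, the three terms with a factor $\rho$ are bounded by the last term in the statement. Also
$$\int_\Omega|\mathbb S||\nabla\varphi|\le C\|1+\theta\|_4\|\nabla u\|_2\le C(1+D).$$
Let $\nu\to0$ in the pressure terms, by dominated convergence. By (2) and (8), $\iint pf\le C(1+\mathcal D)$. The claim now follows from $\mathcal E\le C(1+\int p+\|\rho\|_m\|v\|_q^2)$. ∎

## 5. Proof of Theorem A

Choose $\alpha<1/\beta_*$ and $\sigma<1$ with $\sigma\alpha>1/\gamma$. This is possible when $\gamma>\beta_*$. In part 1, where $\gamma>3\beta_*$, we take $\sigma=1/3$. Put $\varepsilon=R^{-\sigma}$.

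**Property (I).** On $I$ we have $\|\rho\|_2\le CR^{1/\gamma}$. By Lemma 1(2),
$$\int_\Omega\rho|v|^2\le\|\rho\|_2\|v\|_4^2\le CR^{1/\gamma-\sigma\alpha}D .$$
For large $R$ this is absorbed by the left side of (12). By (10),
$$\int_\Omega\rho Y\le\eta D+C_\eta\big(R^\sigma+R^{\sigma\alpha+2/\gamma}\big),$$
and $\sigma\alpha+2/\gamma<3\sigma\alpha<\sigma$. Integrating (12) proves (I).

**Property (II).** Assume $\mathcal D\le LR^\sigma$. Constants may now depend on $L$. We have
$$\Big(\operatorname*{ess\,inf}_I\mathcal E\Big)\int_IF\le C\int_IF\Big(1+\int_\Omega p+\int_\Omega\rho|v|^2\Big)\le C(1+\mathcal D).$$
This proves (II) when $\int_IF\ge\Phi/2$, and so it proves part 2.

It remains to treat part 1 when $\int_IF<\Phi/2$. Here $\gamma>21$ and $\mathcal D\le LR^{1/3}$. We locate a set of moderate density near the inflow boundary.

The total volume inflow during $I$ is at least $\Phi/4$. On $\partial\Omega$ we have $U\cdot\nabla\delta=-u_B\cdot n$, and $U$ is uniformly Lipschitz. Hence $U\cdot\nabla\delta\ge c$ on the part in $I\times\overline\Omega$ of some space-time ball $Q$ of fixed radius. We may take $Q$ centred on $I\times\partial\Omega$, with time projection inside $I$.

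Let $\psi\in C_c^\infty(Q)$ be a translate of a fixed nonnegative bump function, equal to one near the centre. Put
$$m_0=\int_I\int_{\partial\Omega}\psi|u_B\cdot n|\ge c,\qquad \ell=R^{-9/19},\qquad \phi=-\psi\,\chi'(\delta/\ell)\ge0 .$$
The measure $d\mathfrak m=\ell^{-1}\phi\,U\cdot\nabla\delta\,dx\,dt$ is nonnegative and has total mass $m_0+O(\ell)$. Testing the continuity equation with $\psi\chi(\delta/\ell)$ gives
$$\int\rho\,d\mathfrak m\le\rho_*m_0+C\iint_{\Omega_\ell}\rho\Big(1+\frac{|v|}\ell\Big).$$
By (1) and Hölder's inequality, the last term is at most $C\ell^{1/2-1/\gamma}R^{1/\gamma+1/6}$. The resulting exponent of $R$ is zero at $\gamma=21$ and negative for $\gamma>21$. So this term tends to zero as $R\to\infty$.

Fix $K\in(\rho_*,\bar\rho)$. Chebyshev's inequality gives $\mathfrak m\{\rho\le K\}\ge(1-\rho_*/K)m_0-o(1)$. Therefore, for large $R$,
$$\iint_{\{\rho\le K\}}\phi\ge c\ell .$$
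By (1), $\|\dot\phi\|_2^2\le C(\ell^{-1}+D)$. Lemma 4 with $m=\gamma$ and $q=4$ yields
$$\operatorname*{ess\,inf}_I\mathcal E\le C\ell^{-1}R^{1/\gamma}\big(R^{1/3}+\ell^{-1}\big)\le CR^{18/19+1/21}=CR^{397/399}.$$
This proves (II), and Lemma 3 completes the proof. ∎

## 6. Proof of Theorem B for $d=2$

In both dimensions we now have $F=0$, $\int_\Omega\rho\le M$, and $|U\cdot\nabla\delta|\le C\delta$ near $\partial\Omega$. On $I$,
$$\int_\Omega(p+\rho|u|^2)\le CR,\qquad \int_\Omega\rho(1+|v|)\le CR^{1/2}.\tag{14}$$
The next lemma uses a test function of the kind employed in [FP].

**Lemma 5.** *For $d=2,3$ and $0<\ell\le\delta_0$,*
$$\iint_{\Omega_\ell}\big(p+\rho(u\cdot\nabla\delta)^2\big)\le C\ell(R+\mathcal D)+C\ell^{1/2}(1+\mathcal D)^{1/2}.$$

*Proof.* By (14) we may assume $\ell\le\delta_0/4$. Let $\zeta(y)=\int_0^y\chi(z/2)\,dz$, and put $\varphi=\ell\,\zeta(\delta/\ell)\nabla(h(\delta))$. This field vanishes on $\partial\Omega$ and satisfies
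$$|\varphi|\le C\ell,\qquad \nabla\varphi=\chi\big(\delta/(2\ell)\big)\nabla\delta\otimes\nabla\delta+O(\ell).$$
Test the momentum equation with $\varphi$. By (14), the left side of the claim is at most
$$C\ell(R+\mathcal D)+C\iint_{\Omega_{2\ell}}|\mathbb S| .$$
Since $1+\theta\le C(1+\Theta)$, (1) bounds the last integral by $C(1+\mathcal D)^{1/2}(\ell^{1/2}+\ell\mathcal D^{1/2})$. ∎

Let $d=2$. Fix any $\alpha\in(0,1/\beta_*)$ and take
$$\sigma=\frac{19}{20},\qquad\varepsilon=R^{-\sigma},\qquad\frac1m=1-\frac{3\alpha}5,\qquad\frac2q=\frac{11\alpha}{20}.$$
Then $1/m+2/q<1$ and $q<4/\alpha$. Interpolation between the mass bound and $\int\rho^{5/3}\le CR$, together with Lemma 1(2), gives
$$\|\rho\|_m\le CR^{\frac32(1-1/m)}=CR^{9\alpha/10},\qquad\|v\|_q^2\le CR^{-19\alpha/20}D .\tag{15}$$

**Property (I).** By (15), $\int\rho|v|^2\le CR^{-\alpha/20}D$, which is absorbed in (12).

For $1/R\le\ell\le\delta_0$, the right side of Lemma 5 is at most $C\ell(R+\mathcal D)$. Since $\rho^{5/3}\le C(1+p)$,
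$$
\iint_{\Omega_\ell}\rho|u\cdot\nabla\delta|
\le C\Big(\iint_{\Omega_\ell}\rho(u\cdot\nabla\delta)^2\Big)^{1/2}\Big(\iint_{\Omega_\ell}\rho^{5/3}\Big)^{3/10}\ell^{1/5}
\le C\ell(R+\mathcal D)^{4/5}.
$$
Use $\omega'\le C\varepsilon^{-\alpha}r^{\alpha-1}$ and sum over the dyadic values $\ell=2^{-j}\delta_0\ge\varepsilon$. This gives
$$\iint\rho|u\cdot\nabla\omega|\le C\varepsilon^{-\alpha}(R+\mathcal D)^{4/5}\le CR^{1/7}(R+\mathcal D)^{4/5}\le\eta\mathcal D+C_\eta R^{33/35}.$$
The rest of $\int\rho Y$ is controlled by (14). Since $33/35<19/20$, (12) gives (I).

**Property (II).** Let $\phi\ge0$ be a time translate of a fixed nonzero function in $C_c^\infty((0,\tau)\times\Omega)$. By the mass bound, $\iint_{\{\rho\le K\}}\phi\ge c$ for a fixed large $K$.

On the support of $\phi$ we have $\omega\ge c\varepsilon^{-\alpha}$. Together with Lemma 1(2), this gives
$$\|\phi\operatorname{div}u\|_2^2+\|\dot\phi\|_2^2\le C(1+\varepsilon^\alpha D).$$
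Lemma 4 and (15) now give $\operatorname{ess\,inf}_I\mathcal E\le C(\mathcal D+R^{9\alpha/10})$. This proves (II), and Lemma 3 applies. ∎

## 7. Proof of Theorem B for $d=3$

Let $\gamma\ge3$. Fix any $\alpha\in(0,1/\beta_*)$ and take $\varepsilon=\varepsilon_0$. On $I$ we have $\|\rho\|_3\le CR^{1/3}$. The main step is a bound on the work of the wall.

**Proposition 6.** *For large $R$ and every $\eta>0$,*
$$\Big|\int_I\mathcal L[U]\,dt\Big|\le\eta\mathcal D+C_\eta\big(R^{1/2}+R^{-1/12}\mathcal D\big).$$

*Proof.* Put $\ell_j=2^{-j}R^{-1/2}$ for $j\ge0$, and $X=R^{1/2}+R^{-1/4}\mathcal D$. We assume $3\ell_0\le\min(\delta_0,\tau)$.

**Step 1: bad points.** Define on $\mathbb R^4$
$$G_j=\big(\ell_j^{-2}\rho^3+\ell_j^{-3/2}|\nabla v|^2\big)\mathbf 1_{I\times\Omega_{3\ell_j}}.$$
Since $\rho^3\le C(1+p)$, Lemma 5 gives
$$\ell_j^2\int G_j\le C\ell_jR+C\ell_j^{1/2}(1+\mathcal D)\le C2^{-j/2}X .$$
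Call $\xi\in\mathbb R^4$ *$j$-bad* if $\int_{B(\xi,3\ell_j)}G_j>1$.

Let $\zeta_j$ be the mollification, at radius $\ell_j$, of the indicator of the $\ell_j$-neighbourhood of the $j$-bad set. Then $\zeta_j=1$ at $j$-bad points, and $|\nabla_{t,x}^i\zeta_j|\le C\ell_j^{-i}$ for $i\le2$.

Every $\xi\in\operatorname{supp}\zeta_j$ satisfies $\int_{B(\xi,6\ell_j)}G_j>1$. By Fubini's theorem,
$$|\operatorname{supp}\zeta_j|\le C\ell_j^4\int G_j\le C\ell_j^2\,2^{-j/2}X .\tag{16}$$

**Step 2: an estimate near the other points.** Write $\ell=\ell_j$, and suppose that $(t_1,x_1)\in I\times\Omega_\ell$ is not $j$-bad. Put
$$J=I\cap(t_1-\ell,t_1+\ell),\qquad V=\Omega\cap B(x_1,\ell),\qquad V'=\Omega\cap B(x_1,2\ell).$$
Then $|J|\ge\ell$ and
$$\int_J\int_{V'}\rho^3\le\ell^2,\qquad\int_J\int_{V'}|\nabla v|^2\le\ell^{3/2}.$$
The zero extension of $v$ vanishes on a fixed fraction of $B(x_1,2\ell)$. Hence
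$$\|v\|_{L^6(V')}+\ell^{-1}\|v\|_{L^2(V')}\le C\|\nabla v\|_{L^2(V')}.$$

Since $\rho^{3/2}\in L^\infty_tL^2_x$, truncation extends (4) to $b(\rho)=\rho^{3/2}$. This equation holds up to $\partial\Omega$ with zero flux. Indeed, the error from the cutoff $1-\chi(\delta/\nu)$ is at most $C\iint_{\Omega_\nu}\rho^{3/2}|u\cdot\nabla\delta|/\delta$. It tends to zero with $\nu$, because $u\cdot\nabla\delta/\delta\in L^2$ by Hardy's inequality.

Test the equation with a spatial cutoff equal to one on $B(x_1,\ell)$ and supported in $B(x_1,2\ell)$. Bounding the supremum in time by the mean plus the total variation, we obtain
$$
\begin{aligned}
\operatorname*{ess\,sup}_J\int_V\rho^{3/2}
&\le C\int_J\int_{V'}\rho^{3/2}\Big(\frac{1+|v|}\ell+|\nabla v|\Big)\\
&\le C\ell\,(\ell^2+\ell^{3/2})^{1/2}\le C\ell^{7/4}.
\end{aligned}
$$
Thus $\|\rho\|_{L^{3/2}(V)}\le C\ell^{7/6}$ on $J$, and
$$\frac1\ell\int_J\int_V\rho|v|^2\le C\ell^{1/6}\int_J\int_{V'}|\nabla v|^2 .\tag{17}$$

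**Step 3: the extension.** For $N\ge1$ define a partition of unity by
$$\psi_j=(1-\zeta_j)\prod_{i<j}\zeta_i\quad(0\le j<N),\qquad\psi_N=\prod_{i<N}\zeta_i .$$
Summing geometric series gives $|\nabla_{t,x}^i\psi_j|\le C\ell_j^{-i}$ for $i\le2$.

Near $\partial\Omega$ put $A=\delta\,u_B\times\nabla\delta$. On $\partial\Omega$ we have $A=0$, and $\operatorname{curl}A=u_B$ because $u_B$ is tangential. Define
$$w_j=\operatorname{curl}\big(\psi_j\,\chi(\delta/\ell_j)A\big),\qquad w=\sum_{j=0}^Nw_j .$$
Then $w=u_B$ on $\partial\Omega$ and $\operatorname{div}w_j=0$. Since $|A|+|\partial_tA|\le C\delta$, we have almost everywhere
$$|w_j|\le C\mathbf 1_{\Omega_{\ell_j}},\qquad|\nabla_{t,x}w_j|\le C\ell_j^{-1}\mathbf 1_{\Sigma_j},\qquad\Sigma_j:=(I\times\Omega_{\ell_j})\cap\{\psi_j\ne0\}.$$
Moreover,
$$X_j:=\ell_j^{-2}|\Sigma_j|\le C2^{-j/2}X .\tag{18}$$
For $j\ge1$ this follows from (16), since $\Sigma_j\subset\operatorname{supp}\zeta_{j-1}$. For $j=0$ it follows from $|\Sigma_0|\le C\ell_0$.

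We have $\|w\|_3\le C\sum_j\ell_j^{1/3}\le CR^{-1/6}$, and so
$$\int_\Omega\rho(1+|v|)|w|\le\|\sqrt\rho(1+|v|)\|_2\,\|\rho\|_3^{1/2}\|w\|_3\le CR^{1/2}.$$
Apply (6) to $\varphi=U-w$ and use (14). The pressure does not appear in $\mathcal L[w_j]$, so
$$\Big|\int_I\mathcal L[U]\Big|\le CR^{1/2}+C\sum_{j=0}^N\frac1{\ell_j}\iint_{\Sigma_j}\big(\rho|v|^2+\rho|v|+|\mathbb S|\big).\tag{19}$$

**Step 4: summation.** We estimate the three terms in (19).

*The quadratic term.* For $j<N$, no point of $\Sigma_j$ is $j$-bad. Apply (17) at the points of a maximal $\ell_j$-separated subset of $\Sigma_j$. The cylinders $J\times V$ cover $\Sigma_j$, and the cylinders $J\times V'$ have bounded overlap. Therefore
$$\sum_{j<N}\frac1{\ell_j}\iint_{\Sigma_j}\rho|v|^2\le C\sum_j\ell_j^{1/6}\mathcal D\le CR^{-1/12}\mathcal D .$$
For $j=N$, use $\|v\|_{L^3}^2\le\|v\|_{L^2}\|v\|_{L^6}$ on $\Omega_{\ell_N}$. This gives
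$$\frac1{\ell_N}\iint_{\Sigma_N}\rho|v|^2\le CR^{1/3}\mathcal D^{1/2}\|v/\delta\|_{L^2(I\times\Omega_{\ell_N})},$$
which tends to zero as $N\to\infty$.

*The linear term.* By (1) and $\|\rho\|_{L^2(\Omega_\ell)}\le C\ell^{1/6}R^{1/3}$,
$$\sum_j\frac1{\ell_j}\iint_{\Sigma_j}\rho|v|\le C\sum_j\ell_j^{1/6}R^{1/3}\mathcal D^{1/2}\le CR^{1/4}\mathcal D^{1/2}\le\eta\mathcal D+C_\eta R^{1/2}.$$

*The viscous term.* Since $\beta>6$, we have $(1+\theta)^2\le C(1+\Theta^{2/3})$. Hölder's inequality and (1) give
$$\ell_j^{-2}\iint_{\Sigma_j}(1+\theta)^2\le C\big(X_j+X_j^{2/3}\mathcal D^{1/3}\big).$$
By (18),
$$\sum_j\frac1{\ell_j}\iint_{\Sigma_j}|\mathbb S|\le C(1+\mathcal D)^{1/2}\big(X^{1/2}+X^{1/3}\mathcal D^{1/6}\big)\le\eta\mathcal D+C_\eta X .$$

Insert these bounds into (19) and let $N\to\infty$. ∎

We now finish the proof of Theorem B. By the mass bound,
$$\|\rho\|_2^2\le M^{1/2}\|\rho\|_3^{3/2}\le CR^{1/2}.$$
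Combine (11), (10) with $z=\rho$, and Proposition 6. Choosing $\eta$ small and then $R$ large gives (I) with $\sigma=1/2$.

If $\mathcal D\le LR^{1/2}$, apply Lemma 4 with $m=3$, $q=4$, and with $\phi,K$ as in Section 6. It gives
$$\operatorname*{ess\,inf}_I\mathcal E\le CR^{1/3}(1+\mathcal D)\le C_LR^{5/6}.$$
This is (II), and Lemma 3 completes the proof. ∎
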